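\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{subsection}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cb}{\mathcal B}
\newcommand{\cc}{\mathcal C}
\newcommand{\cl}{\mathcal L}
\newcommand{\cm}{\mathcal M}
\newcommand{\cp}{\mathcal P}
\newcommand{\cs}{\mathcal S}
\newcommand{\ct}{\mathcal T}
\newcommand{\cu}{\mathcal U}
\newcommand{\cv}{\mathcal V}
\newcommand{\cx}{\mathcal X}
\newcommand{\cy}{\mathcal Y}
\newcommand{\cz}{\mathcal Z}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Db}{\mathsf D^{\mathrm b}}
\newcommand{\Dfd}{\mathsf D_{\mathrm{fd}}}
\newcommand{\Kb}{\mathsf K^{\mathrm b}}
\renewcommand{\mod}{\operatorname{\mathsf{mod}}}
\newcommand{\proj}{\operatorname{\mathsf{proj}}}
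\newcommand{\per}{\operatorname{\mathsf{per}}}
\newcommand{\add}{\operatorname{\mathsf{add}}}
\newcommand{\thick}{\operatorname{\mathsf{thick}}}
\newcommand{\Rep}{\operatorname{\mathsf{Rep}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\RHom}{\mathbf R\!\operatorname{Hom}}

\begin{document}

\title[Verdier quotients as ideal quotients]{Hom-finite Verdier quotients as ideal quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iyama and Yang realize a Verdier quotient $\ct/\cs$ as an ideal quotient of a subcategory of $\ct$ when $\cs$ has a torsion pair both of whose halves extend to torsion pairs of $\ct$. For Hom-finite Krull--Schmidt $\ct$ we give necessary and sufficient conditions. If $\ct/\cs$ is countably generated and $\cs$ has a bounded co-t-structure (or, for enhanced $\ct$, a bounded t-structure with length heart), then a realization exists if and only if $\ct/\cs$ is Hom-finite. If $\ct/\cs$ has countably many isomorphism classes, we give a criterion for arbitrary $\cs$. Over an algebraically closed field of characteristic zero, it says that $\ct/\cs$ is Hom-finite and idempotent complete and that $\HH_0(\ct)\to\HH_0(\ct/\cs)$ is surjective.
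\end{abstract}
\maketitle

\section{Introduction}

Singularity categories, derived categories of noncommutative projective schemes and cluster categories are all Verdier quotients $\ct/\cs$, so their morphisms are fractions. One would like to get rid of the denominators by choosing good representatives of the objects. Iyama and Yang \cite[Theorem 1.1]{IY} showed how to do this when $\cs$ has a torsion pair which extends to $\ct$ on both sides. They obtained an equivalence $\cz/[\cp]\simeq\ct/\cs$ for subcategories $\cp\subset\cz\subset\ct$, and they pointed out that $\ct/\cs$ then inherits Hom-finiteness from $\ct$.

This paper has two aims. The first is to prove that, for the most common kinds of $\cs$, this necessary condition is already sufficient: the extension hypothesis can be replaced by Hom-finiteness of $\ct/\cs$ (Theorem~\ref{main1}). The second is to dispense with the torsion pair as well, and to characterize the existence of a realization for an arbitrary thick subcategory (Theorem~\ref{main2}). Both results involve a countability assumption, and we show that it cannot be omitted.

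As a consequence, we can decide whether a realization exists in each of the three situations treated in \cite{IY}, without the Gorenstein and duality hypotheses made there.
\begin{itemize}
\item Silting reductions, and singularity categories of arbitrary finite dimensional algebras (Corollaries~\ref{silting} and \ref{singularity}).
\item The two quotients considered by Orlov, for noetherian graded algebras (Corollary~\ref{graded}).
\item The quotients $\per A/\Dfd(A)$ for non-positive dg algebras $A$ (Corollary~\ref{cluster}).
\end{itemize}

\subsection{Preliminaries}

Throughout, $k$ is a field, categories are essentially small, and subcategories are full. For classes of objects $\cx,\cy$ in a triangulated category, $\cx*\cy$ is the class of objects $T$ admitting a triangle $X\to T\to Y\to X[1]$ with $X\in\cx$ and $Y\in\cy$. The symbols $\cx^\perp$ and ${}^\perp\cx$ denote $\Hom$-orthogonals, and $\add\cx$ is the closure of $\cx$ under finite direct sums and direct summands. We write $[\cp]$ for the ideal of morphisms factoring through an additive subcategory $\cp$.

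A \emph{torsion pair} $\cs=\cx\perp\cy$ is a pair with $\cs=\cx*\cy$ whose members are the orthogonals of each other in $\cs$. As in \cite{IY}, it is a \emph{t-structure} if $\cx[1]\subset\cx$ and a \emph{co-t-structure} if $\cx[1]\supset\cx$. It is \emph{bounded} if $\cs=\bigcup_i\cx[i]=\bigcup_i\cy[i]$. A subcategory $\cp$ is \emph{presilting} if $\Hom(\cp,\cp[i])=0$ for all $i>0$. The category $\cs$ has a bounded co-t-structure if and only if $\cs=\thick\cp$ for a presilting subcategory $\cp$ \cite{MSSS}. A triangulated category is \emph{countably generated} if it is the thick closure of countably many objects.

For a $k$-linear category $\cc$, let $\HH_0(\cc)$ be the quotient of $\bigoplus_X\End_\cc(X)$ by the span of the elements $fg-gf$, where $f\colon X\to Y$ and $g\colon Y\to X$. This depends only on the linear category $\cc$.

\subsection{Main results}

We first recall the hypotheses of \cite{IY}.
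\begin{itemize}
\item[(T0)] $\cs$ is a thick subcategory of a triangulated category $\ct$, with quotient $\cu=\ct/\cs$.
\item[(T1)] There is a torsion pair $\cs=\cx\perp\cy$.
\item[(T2)] There are torsion pairs $\ct=\cx\perp\cx^\perp={}^\perp\cy\perp\cy$.
\end{itemize}
We say that $\cu$ is an \emph{ideal quotient in $\ct$} if there are additive subcategories $\cp\subset\cz\subset\ct$ such that $\ct\to\cu$ induces an equivalence $\cz/[\cp]\simeq\cu$. By \cite[Theorem 1.1]{IY}, this holds under (T0)--(T2), with $\cz=\cx^\perp\cap{}^\perp\cy[1]$ and $\cp=\cx[1]\cap\cy$.

We work under the following finiteness condition.
\begin{itemize}
\item[(F)] $\ct$ is $k$-linear, Hom-finite and Krull--Schmidt.
\end{itemize}
We call $\ct$ \emph{enhanced} if it is the homotopy category of a stable $\infty$-category. For example, algebraic triangulated categories are enhanced. Our first result removes (T2) in the following two cases of (T1).
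\begin{itemize}
\item[(B1)] $\cs$ has a bounded co-t-structure.
\item[(B2)] $\cs$ has a bounded t-structure whose heart is a length category, and $\ct$ is enhanced.
\end{itemize}

\begin{theorem}\label{main1}
Assume {\rm(T0)}, {\rm(F)}, and either {\rm(B1)} or {\rm(B2)}. If $\cu$ is countably generated, then $\cu$ is an ideal quotient in $\ct$ if and only if $\cu$ is Hom-finite.
\end{theorem}

Next we remove (T1) too. Recall that $\ct$ and $\cu$ have the same objects. We call a morphism of $\cu$ \emph{integral} if it is the image of a morphism of $\ct$. A class of objects $\cl$ is \emph{integral} if all morphisms of $\cu$ between its members are integral. A \emph{lift} of a class $\cc$ is an integral class $\cl$ such that each object of $\cc$ is isomorphic in $\cu$ to an object of $\cl$. Then $\cu$ is an ideal quotient in $\ct$ precisely when the class of all objects has a lift (Lemma~\ref{lift}). Two endomorphisms in $\cu$ are \emph{conjugate} if they correspond under an isomorphism of $\cu$.

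\begin{theorem}\label{main2}
Under {\rm(T0)} and {\rm(F)}, the following conditions are equivalent.
\begin{itemize}
\item[(a)] Every countable set of objects has a lift.
\item[(b)] Every object is isomorphic in $\cu$ to an object $L$ such that $\End_\ct(L)\to\End_\cu(L)$ is surjective.
\end{itemize}
If $k$ is algebraically closed, they are equivalent to
\begin{itemize}
\item[(c)] $\cu$ is Hom-finite, and every endomorphism in $\cu$ is conjugate to an integral one.
\end{itemize}
If $k$ is algebraically closed of characteristic zero, they are equivalent to
\begin{itemize}
\item[(d)] $\cu$ is Hom-finite and idempotent complete, and $\HH_0(\ct)\to\HH_0(\cu)$ is surjective.
\end{itemize}
In particular, if $\cu$ has countably many isomorphism classes, then these conditions are necessary and sufficient for $\cu$ to be an ideal quotient in $\ct$.
\end{theorem}

The last assertion applies, for instance, to every countably generated Hom-finite quotient over a countable field. In the countable case no condition on the heart is needed.

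\begin{corollary}\label{main3}
Assume {\rm(T0)} and {\rm(F)}, that $\ct$ is enhanced, and that $\cs$ has a bounded t-structure. If $\cu$ has countably many isomorphism classes, then $\cu$ is an ideal quotient in $\ct$ if and only if $\cu$ is Hom-finite.
\end{corollary}

Section~\ref{s:applications} contains the applications and three examples. The first example satisfies the conditions of Theorem~\ref{main1} although no torsion pair of $\cs$ satisfies (T2). The second shows that Hom-finiteness is not sufficient for general $\cs$. The third shows that countability cannot be omitted from any of the results above. The proofs of the main results are given in Section~\ref{s:proofs}.

The closest earlier results, besides \cite{IY}, are those of Nakaoka \cite{Nakaoka} on twin cotorsion pairs and of Li \cite{Li} on localization triples. Li's theorem contains both Nakaoka's equivalence and \cite[Theorem 1.1]{IY}. See also \cite{IYsilting} for silting reduction and \cite{Jin} for reduction at simple-minded collections. These results are sufficient conditions, and they rest on approximations of all objects of $\ct$ by fixed subcategories. We construct $\cz$ in infinitely many steps instead, using at each step only approximations which exist by Hom-finiteness.

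This has a price. We need (F), which \cite[Theorem 1.1]{IY} does not. Our $\cz$ depends on choices and is not claimed to be closed under extensions, and we take $\cp=\cs$. Proposition~\ref{necessity} shows that the subcategory of \cite{IY} cannot be kept. We do not know whether the last assertion of Theorem~\ref{main2} holds for all countably generated $\cu$ over an uncountable field. Theorem~\ref{main1} settles this under (B1) or (B2).

\section{Applications of main results}\label{s:applications}

\subsection{Silting reduction and singularity categories}

Silting reduction \cite{IYsilting}, \cite[Corollary 2.1]{IY} assumes the existence of certain $\cp$-approximations and the vanishing of $\Hom_\ct(X,\cp[\ell])$ and $\Hom_\ct(\cp,X[\ell])$ for $\ell\gg0$. Case (B1) of Theorem~\ref{main1} needs neither.

\begin{corollary}\label{silting}
Let $\ct$ be countably generated and satisfy {\rm(F)}, and let $\cp$ be any presilting subcategory. Then $\ct/\thick\cp$ is an ideal quotient in $\ct$ if and only if it is Hom-finite.
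\end{corollary}

If $A$ is a finite dimensional algebra, then $\Db(\mod A)$ satisfies (F) and is generated by the simple modules. Taking $\cp=\proj A$, we find the exact range in which an equivalence of Buchweitz's type \cite{Buchweitz} exists.

\begin{corollary}\label{singularity}
Let $A$ be a finite dimensional $k$-algebra. Then $\Db(\mod A)/\Kb(\proj A)$ is an ideal quotient in $\Db(\mod A)$ if and only if it is Hom-finite.
\end{corollary}

\subsection{Orlov's quotients and cluster categories}

Let $R=\bigoplus_{i\ge0}R_i$ be a noetherian graded $k$-algebra with $\dim_kR_0<\infty$. Then $\ct=\Db(\mod^\Z R)$ is algebraic and satisfies (F). Its subcategory $\Kb(\proj^\Z R)$ satisfies (B1), and the subcategory $\ct_0$ of complexes with finite length cohomology satisfies (B2). So we obtain the following counterpart of \cite[Corollaries 2.4 and 2.6]{IY}.

\begin{corollary}\label{graded}
Assume that $\ct=\Db(\mod^\Z R)$ is countably generated, for example that $k$ is countable or that $R$ has finite global dimension. Then each of $\ct/\Kb(\proj^\Z R)$ and $\ct/\ct_0$ is an ideal quotient in $\ct$ if and only if it is Hom-finite.
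\end{corollary}

Now let $A$ be a non-positive dg algebra with $\dim_kH^i(A)<\infty$ for all $i$. Then $\per A$ satisfies (F). The category $\Dfd(A)$ of dg modules with finite dimensional total cohomology has a bounded t-structure with heart $\mod H^0(A)$. The fundamental domains of \cite{Amiot,Guo} and \cite[Theorem 2.12]{IY} are constructed under a duality hypothesis. Case (B2) of Theorem~\ref{main1} gives the following without one.

\begin{corollary}\label{cluster}
If $\Dfd(A)\subset\per A$, then $\per A/\Dfd(A)$ is an ideal quotient in $\per A$ if and only if it is Hom-finite.
\end{corollary}

\subsection{Sharpness}

We first show that a new construction is needed once (T2) is dropped. Condition (F) is not assumed in the next result.

\begin{proposition}\label{necessity}
Assume {\rm(T0)}, and let $\cs=\cx\perp\cy$ be a t-structure or a co-t-structure. If the functor $\cz=\cx^\perp\cap{}^\perp\cy[1]\to\cu$ is dense, then {\rm(T2)} holds.
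\end{proposition}

\begin{proof}
Put $\cv=\cx^\perp$, so that $\cs*\cv=\cx*\cy*\cv=\cx*\cv$. By duality it suffices to prove $\ct=\cs*\cv$. Writing isomorphisms of $\cu$ as fractions, we get $\ct=\cs*\cz*\cs$ from density. So we only need $\cz*\cs\subset\cs*\cv$.

Since $\Hom_\ct(\cx[1],\cz[1])=0$, we have $\cz*\cs=\cz*\cx[1]*\cy[1]\subset\cx[1]*\cz*\cy[1]$. For a co-t-structure we have $\cy[1]\subset\cv$, and we are done.

Consider a t-structure. Let $N\in\cz$, and choose an isomorphism $N[1]\to N'$ in $\cu$ with $N'\in\cz$. We have $N[1]\in{}^\perp\cy[1]$. Every morphism of $\cu$ from ${}^\perp\cy[1]$ to $\cx^\perp$ is integral, by the first half of the proof of \cite[Lemma 3.3]{IY}, which uses only (T1). Hence $N\in\cs*\cv[-1]$. Since $\Hom_\ct(\cx,\cv)=0$ and $\cv[-1]\subset\cv$, we obtain
\[\cz*\cs\subset\cs*\cv[-1]*\cx*\cy\subset\cs*\cx*\cv[-1]*\cy\subset\cs*\cv.\qedhere\]
\end{proof}

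In two of the examples, $\ct$ is the perfect derived category of a dg category and $\cs=\thick E$. With $B=\RHom(E,E)$, there is then a triangle
\begin{equation}\label{drinfeld}
\RHom(E,Y)\otimes^{\mathbf L}_B\RHom(X,E)\to\RHom(X,Y)\to C(X,Y)\to,
\end{equation}
natural in $X$ and $Y$, such that $H^iC(X,Y)=\Hom_\cu(X,Y[i])$; see \cite{Drinfeld}.

\begin{example}[No torsion pair satisfies (T2)]
Take the quiver $1\to2\to3$ with arrows of degree $0$, and add loops of degree $-1$ at $1$ and $3$. Let $\Lambda$ be its graded path algebra modulo the path $1\to2\to3$. Let $B=k[\varepsilon]/(\varepsilon^2)$ with $\deg\varepsilon=1$, and let $\ct=\per(\Lambda\otimes_kB)$, with zero differential. Denote its generators by $P_1,P_2,P_3$, so that $\RHom(P_i,P_j)$ is the free $B$-module on the non-zero paths from $i$ to $j$. Put $E=P_2$ and $\cs=\thick E$.

Condition (F) holds. By Koszul duality, $\cs\simeq\per B$ is the bounded derived category of finite length $k[[t]]$-modules, and $E$ is the simple module. Thus (B2) holds. For $X=P_i$ and $Y=P_j$, both tensor factors in \eqref{drinfeld} are free over $B$, bounded above and degreewise finite dimensional. Hence $\cu$ is Hom-finite, and it is an ideal quotient in $\ct$ by Theorem~\ref{main1}.

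Let $\cs=\cx\perp\cy$ be any torsion pair. Since $\cs$ is $1$-Calabi--Yau, $\Hom(\cy,\cx[1])=0$, so each $E[i]$ lies in $\cx$ or in $\cy$. Since $\Hom(E,E[1])\ne0$, either $E[i]\in\cx$ for all $i\gg0$, or $E[i]\in\cy$ for all $i$. Now $\Hom(E[i],P_3)\ne0\ne\Hom(P_1,E[-i])$ for all $i\ge0$. On the other hand, an object of $\cs$ has non-zero morphisms to or from only finitely many shifts of $E$. So $P_3$ has no right $\cx$-approximation in the first case, and $P_1$ has no left $\cy$-approximation in the second. Thus (T2) fails.
\end{example}

\begin{example}[The trace obstruction occurs]
Let $R=k[t,y]/(y^2)$ with $\deg t=\deg y=1$, and let $A=R[t^{-1}]_0=k[\varepsilon]/(\varepsilon^2)$, where $\varepsilon=y/t$. Let $\cs$ be the kernel of
\[\ct=\Kb(\proj^\Z R)\to\Kb(\proj A),\qquad P\mapsto P[t^{-1}]_0.\]
The induced functor $\cu\to\Kb(\proj A)$ is fully faithful by the localization theorem \cite{Neeman92}. It is dense because its image contains $A$. So $\cu$ is Hom-finite, idempotent complete and generated by one object.

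The alternating sum of the traces of the components of an endomorphism defines a map $\HH_0(\cu)\to A$. It sends integral endomorphisms into $R_0=k$, and it sends $\varepsilon\colon A\to A$ to $\varepsilon$. Hence $\varepsilon$ is not conjugate to an integral endomorphism, and $\cu$ is not an ideal quotient in $\ct$.
\end{example}

\begin{example}[Countability is needed]
We use the classical Luzin gap in the binary tree. Identify the set of finite binary words with $\{2^n\mid n\ge0\}$ by a bijection. For an infinite binary sequence $x$, let $a_x$ (respectively, $b_x$) be the set of words $w$ such that $w0$ (respectively, $w1$) is an initial segment of $x$. Then $a_x\cap(b_y+d)$ is finite for all $x,y$ and all $d\in\Z$. For $d=0$ this follows from the definition, and for $d\neq0$ the equation $2^n-2^m=d$ has finitely many solutions.

Consider the graded category with objects $E$, $N_x$, $M_x$, and with a basis consisting of the identities and of morphisms
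\[u_{x,i}\colon N_x\to E[i]\quad(i\in a_x),\qquad v_{x,i}\colon E[i]\to M_x\quad(i\in b_x).\]
All composites of non-identity basis elements are zero. Let $\ct$ be its perfect derived category and $\cs=\thick E\simeq\Db(\mod k)$. Then (F), (B1) and (B2) hold, and $\cu$ is Hom-finite by \eqref{drinfeld}. Condition (b) of Theorem~\ref{main2} holds by Lemma~\ref{cot} below. The triangle \eqref{drinfeld} also gives a natural map
\[\partial\colon\Hom_\cu(X,Y[-1])\to\bigoplus_i\Hom_\ct(E[i],Y)\otimes_k\Hom_\ct(X,E[i]).\]
It kills integral morphisms, and it is surjective for $X=N_x$ and $Y=M_y$.

Suppose that $\cu$ is an ideal quotient in $\ct$. Choose isomorphisms of $N_x$ and $M_x[-1]$ with objects of $\cz$, and write them as fractions. We get morphisms $s_x\colon N'_x\to N_x$ and $t_x\colon M_x\to M'_x$ of $\ct$, with cones in $\cs$, such that $t_y[-1]fs_x$ is integral for all $x,y$ and all $f\in\Hom_\cu(N_x,M_y[-1])$. Applying $\partial$ gives
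\[t_yv_{y,i}\otimes u_{x,i}s_x=0\qquad(i\in a_x\cap b_y).\]
The cones of $s_x$ and $t_x$ are finite sums of shifts of $E$. So there is a finite set of words $F_x$ such that $u_{x,i}s_x\ne0$ for $i\in a_x\setminus F_x$ and $t_xv_{x,i}\ne0$ for $i\in b_x\setminus F_x$. Some finite set $F$ equals $F_x$ for infinitely many $x$. Two of these sequences, say $x\neq y$, have a longest common initial segment $w\notin F$. Interchanging them if necessary, we have $w\in a_x\cap b_y$, a contradiction.
\end{example}

\section{Proof of main results}\label{s:proofs}

We assume (T0) and (F) throughout, and use the same letter for a morphism of $\ct$ and its image in $\cu$.

\begin{lemma}\label{lift}
Let $\cl$ be an integral class such that every object is a direct summand in $\cu$ of an object of $\add\cl$. Then $\cz=\add(\cl\cup\cs)\subset\ct$ satisfies $\cz/[\cs]\simeq\cu$. Conversely, if $\cu$ is an ideal quotient in $\ct$, then the class of all objects has a lift and $\cu$ is Hom-finite.
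\end{lemma}

\begin{proof}
The class $\cz$ is integral. A morphism of $\ct$ vanishes in $\cu$ exactly when it factors through $\cs$ \cite[Lemma 2.1.26]{Neeman}. So $\cz/[\cs]\to\cu$ is fully faithful. For $L\in\cz$, idempotents lift along the surjection $\End_\ct(L)\to\End_\cu(L)$ of finite dimensional algebras, and they split in $\ct$. So the functor is dense. The converse is clear.
\end{proof}

Each of the conditions (a)--(d) of Theorem~\ref{main2} also implies that $\cu$ is Hom-finite. We therefore assume from now on that \emph{$\cu$ is Hom-finite}.

\subsection{Common denominators}

For an object $G$ of a Hom-finite triangulated category, let $[G]_1$ be the class of objects isomorphic to some $G^r$ with $r\ge0$. Put $[G]_n=[G]_1*[G]_{n-1}$ and $\langle G\rangle_n=\add[G]_n$. A class of objects is \emph{bounded} (respectively, \emph{bounded in $\cs$}) if it is contained in $\langle G\rangle_n\subset\ct$ for some $n$ and some $G\in\ct$ (respectively, $G\in\cs$). Boundedness is preserved by finite unions, shifts, $\add$ and $*$.

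We use the ghost lemma (see \cite{Christensen}): if $f$ is a composite of $n$ morphisms killed by $\Hom(G,-)$, then $\Hom(C,f)=0$ for all $C\in\langle G\rangle_n$. Given $X=X_0$, form triangles $G^{r_i}\to X_i\to X_{i+1}\to G^{r_i}[1]$ whose first maps are right $\add G$-approximations. The cocone of $X\to X_n$ lies in $[G]_n$, and by the ghost lemma it gives a right $\langle G\rangle_n$-approximation of $X$. Dually, left approximations exist.

Let $S\in\cs$ and $n\ge1$. A \emph{shrinking} $\sigma$ of type $(S,n)$ is a choice, for each $X\in\ct$, of a triangle
\[\sigma X\xrightarrow{s_X}X\xrightarrow{a_X}S_X\to\sigma X[1]\]
in which $a_X$ is a left $\langle S\rangle_n$-approximation. The following properties are immediate.
\begin{itemize}
\item[(S1)] $s_X$ is invertible in $\cu$, and $\sigma$ sends bounded classes to bounded classes.
\item[(S2)] For $f\colon X\to Y$ in $\ct$ there are $f'\colon S_X\to S_Y$ and $\sigma f\colon\sigma X\to\sigma Y$ in $\ct$ with $f'a_X=a_Yf$ and $s_Y(\sigma f)=fs_X$. In particular, $\sigma$ sends integral classes to integral classes.
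\item[(S3)] Every morphism from $X$ to $\langle S\rangle_n$ is killed by $s_X$. Hence $s_X$ factors through every morphism $X'\to X$ with cone in $\langle S\rangle_n$.
\end{itemize}

A bounded class may have uncountably many isomorphism classes. Nevertheless one shrinking clears all of its denominators.

\begin{lemma}\label{uniform}
For each bounded class $\cb$ there is a shrinking $\sigma$ such that the following hold for all $B,B'\in\cb$.
\begin{itemize}
\item[(i)] If $f\in\Hom_\cu(B,B')$, then $fs_B$ is integral.
\item[(ii)] If $f\in\Hom_\ct(B,B')$ vanishes in $\cu$, then $fs_B=0$ in $\ct$.
\end{itemize}
\end{lemma}

We call such a shrinking \emph{adapted} to $\cb$.

\begin{proof}
For a set $I$, let $\ct_I$ be the triangulated subcategory of the product $\ct^I$ formed by the bounded families. Let $\cs_I$ be its thick subcategory of families which are bounded in $\cs$. We claim that the triangle functor $\ct_I/\cs_I\to\cu^I$ is fully faithful. The families $(G^{r_i})_{i\in I}$ with $G\in\ct$ are closed under shifts and generate $\ct_I$ as a thick subcategory. So it suffices to consider morphisms from $X=(G^{r_i})$ to $Y=(H^{m_i})$.

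Choose a common denominator $G_0\to G$ for a basis of $\Hom_\cu(G,H)$. Then $(G_0^{r_i})\to X$ has its cone in $\cs_I$ and is a denominator for every morphism $X\to Y$ of $\cu^I$. This proves surjectivity.

For injectivity, consider a fraction $X\leftarrow X'\xrightarrow{g}Y$ which vanishes in $\cu^I$. The cones of all $X'_i\to X_i$ lie in one class $\langle S\rangle_n$ with $S\in\cs$. Let $\tau$ be a shrinking of type $(S,n)$. By (S3), the morphism $((\tau G)^{r_i})\to X$ factors through $X'$, so we may assume $X'=((\tau G)^{r_i})$. The matrix entries of the $g_i$ then lie in the finite dimensional space $[\cs](\tau G,H)$, all of whose elements factor through a single object $S'\in\cs$. So $g$ factors through a family in $\add S'$, and the claim follows.

Now let $I$ index all morphisms of $\cu$ between representatives of the objects of $\cb$. Together they form one morphism of $\cu^I$ between bounded families. By fullness they have denominators whose cones form a class bounded in $\cs$. Similarly, by faithfulness, the morphisms in (ii) factor through a class bounded in $\cs$. Choose $S\in\cs$ and $n$ such that $\langle S\rangle_n$ contains both classes, and apply (S3).
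\end{proof}

\subsection{Gluing lifts}

The next lemma is the key step. It adds new objects to an integral class without changing the old ones.

\begin{lemma}\label{glue}
Let $\cl$ and $\cm$ be bounded integral classes. Assume that each $M\in\cm$ has a right $\cl$-approximation $p_M\colon L_M\to M$ in $\cu$. Then there are objects $\widetilde M$, isomorphic to $M$ in $\cu$, such that $\cl\cup\{\widetilde M\mid M\in\cm\}$ is bounded and integral.
\end{lemma}

\begin{proof}
Replace $\cm$ by its image under a shrinking adapted to $\cl\cup\cm$. Then $\cm$ is still bounded and integral, and all morphisms of $\cu$ from $\cm$ to $\cl$ are integral.

Let $\sigma$ be adapted to the new class $\cl\cup\cm$, and let $\tau$ be adapted to $\sigma\cl\cup\cl\cup\cm$. We write $s$ and $t$ for their structure morphisms. Choose $q_M\colon\sigma L_M\to M$ in $\ct$ with $q_M=p_Ms$ in $\cu$, and put
\[K_M=\tau\sigma L_M,\qquad u_M=st\colon K_M\to L_M,\qquad v_M=q_Mt\colon K_M\to M.\]
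Define $\widetilde M$ by a triangle in $\ct$
\begin{equation}\label{pushout}
K_M\xrightarrow{\binom{v_M}{-u_M}}M\oplus L_M\xrightarrow{(i_M\ \,j_M)}\widetilde M\to K_M[1].
\end{equation}
These objects form a bounded class. In $\cu$ the morphism $u_M$ is invertible, so $i_M$ is invertible and $j_M=i_Mp_M$. Let $L\in\cl$ and $M,N\in\cm$. There are three kinds of morphisms $f$ of $\cu$ to consider.

First let $f\colon L\to\widetilde M$. Then $i_M^{-1}f=p_Mh$ for some $h\colon L\to L_M$, which is integral. So $f=j_Mh$ is integral.

Next let $f\colon\widetilde M\to L$. Represent $fi_M$ and $fj_M$ by morphisms $a\colon M\to L$ and $b\colon L_M\to L$ of $\ct$. The morphism $aq_M-bs\colon\sigma L_M\to L$ vanishes in $\cu$, so it is killed by $t$. Thus $av_M=bu_M$ in $\ct$. By \eqref{pushout} there is $c\colon\widetilde M\to L$ in $\ct$ with $ci_M=a$. Then $c=f$ in $\cu$.

Finally let $f\colon\widetilde M\to\widetilde N$. Represent $i_N^{-1}fi_M$ by $a\colon M\to N$ in $\ct$. Since $p_N$ is an approximation and $\cl$ is integral, there is $b\colon L_M\to L_N$ in $\ct$ with $ap_M=p_Nb$ in $\cu$. Take $b'=\sigma b$ and $b''=\tau b'$ as in (S2). The morphism $aq_M-q_Nb'\colon\sigma L_M\to N$ vanishes in $\cu$, so it is killed by $t$. Hence
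\[av_M=v_Nb''\quad\text{and}\quad bu_M=u_Nb''\]
hold in $\ct$. It follows that $i_Nav_M-j_Nbu_M=(i_Nv_N-j_Nu_N)b''=0$. By \eqref{pushout} there is $c\colon\widetilde M\to\widetilde N$ in $\ct$ with $ci_M=i_Na$. Then $c=f$ in $\cu$.
\end{proof}

\begin{proposition}\label{global}
\begin{itemize}
\item[(a)] If each member of a countable set of objects has a lift, then the whole set has a lift.
\item[(b)] If $\cu$ is countably generated and each bounded class has a bounded lift, then $\cu$ is an ideal quotient in $\ct$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\cc_1,\cc_2,\dots$ be classes which are closed under finite direct sums, are contravariantly finite in $\cu$, and have bounded lifts $\cm_1,\cm_2,\dots$. We show that $\bigcup_n\cc_n$ has a lift. Discarding objects, we may assume that $\cm_n$ and $\cc_n$ have the same objects up to isomorphism in $\cu$. Start with $\cl_0=\{0\}$. Apply Lemma~\ref{glue} to $\cl_{n-1}$ and $\cm_n$, and close the result under finite direct sums to obtain $\cl_n$. This class is bounded and integral. Up to isomorphism in $\cu$, it consists of the objects $C_1\oplus\dots\oplus C_n$ with $C_i\in\cc_i$. So it is contravariantly finite in $\cu$, and the induction continues. The increasing union $\bigcup_n\cl_n$ is the required lift.

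(a) If the set is $\{M_1,M_2,\dots\}$, take $\cc_n=[M_n]_1$.

(b) Let $E_1,E_2,\dots$ generate $\cu$, and put $G_n=\bigoplus_{i\le n,\,|j|\le n}E_i[j]$. Take $\cc_n=[G_n]_n$, formed in $\cu$. It is closed under finite direct sums and contravariantly finite. Every object of $\cu$ is a direct summand of an object of some $\cc_n$. By Lemma~\ref{lift}, it remains to show that the objects of $[G]_n\subset\cu$ are isomorphic in $\cu$ to members of a bounded class.

We use induction on $n$, the case $n=1$ being clear. Let $\cb$ be such a class for $[G]_{n-1}$. An object of $[G]_n$ is a cocone of some $f\colon B\to G^r[1]$ in $\cu$ with $B\in\cb$. If $\sigma$ is adapted to $\cb\cup\add G[1]$, then this object is also a cocone of the integral morphism $fs_B$. So it is isomorphic in $\cu$ to a member of the bounded class $\add G*\sigma\cb$.
\end{proof}

\subsection{Proof of Theorem \ref{main1} and Corollary \ref{main3}}

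It remains to construct bounded lifts.

\begin{lemma}\label{cot}
Under {\rm(B1)}, every bounded class $\cb$ has a bounded lift.
\end{lemma}

\begin{proof}
Write $\cs=\thick\cp$ with $\cp$ presilting. Let $\sigma$ be adapted to $\cb$, of type $(S,n)$. Choose $P\in\add\cp$ and $m,r$ with $S[-1]\in\langle\bigoplus_{|i|\le m}P[i]\rangle_r$. For $B\in\cb$, put $B_{-m}=B$ and form triangles
\[P[i]^{r_i}\to B_i\to B_{i+1}\to P[i+1]^{r_i}\qquad(-m\le i\le m)\]
whose first maps are right $\add P[i]$-approximations. Since $P$ is presilting, induction gives $\Hom_\ct(P[j],B_{i+1})=0$ for $-m\le j\le i$. Let $\theta_B\colon B\to\Theta B:=B_{m+1}$ be the composite. It is invertible in $\cu$, and the objects $\Theta B$ form a bounded class. For $B,B'\in\cb$ we have $\Hom_\ct(S_B[-1],\Theta B')=0$, and every morphism $B\to\Theta B'$ of $\ct$ factors through $\theta_B$.

Let $f\in\Hom_\cu(B,B')$, and represent $fs_B$ by $g\colon\sigma B\to B'$ in $\ct$. By the two facts just stated, $\theta_{B'}g=h\theta_Bs_B$ for some $h\colon\Theta B\to\Theta B'$ in $\ct$. Thus $\theta_{B'}f\theta_B^{-1}=h$ is integral.
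\end{proof}

For t-structures we use the theorem of Antieau, Gepner and Heller that $K_{-1}$ vanishes on every small stable $\infty$-category with a bounded t-structure \cite[Theorem 1.1]{AGH}. It has the following consequence.
\begin{itemize}
\item[(K)] Let $\mathbf T$ be a small idempotent complete stable $\infty$-category, and let $\mathbf S$ be a thick subcategory with a bounded t-structure. Then $\mathbf T/\mathbf S$ is idempotent complete.
\end{itemize}
Indeed, let $\mathbf V$ be the idempotent completion of $\mathbf T/\mathbf S$. The sequence $K_0(\mathbf T)\to K_0(\mathbf V)\to K_{-1}(\mathbf S)=0$ is exact \cite{BGT}, and a dense triangulated subcategory is determined by its image in $K_0$ \cite[Theorem 2.1]{Thomason}.

\begin{lemma}\label{tstr}
Assume that $\ct$ is enhanced and that $\cs$ has a bounded t-structure. Let $\cb$ be a bounded class. If $\cb$ is finite or the heart is a length category, then $\cb$ has a bounded lift.
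\end{lemma}

\begin{proof}
Let $\mathbf S\subset\mathbf T$ be stable $\infty$-categories with homotopy categories $\cs\subset\ct$. Then $\mathbf T$ is idempotent complete \cite[Lemma 1.2.4.6]{Lurie}, and $\mathbf U=\mathbf T/\mathbf S$ has homotopy category $\cu$ \cite{BGT}. Let $Q$ be the quiver whose vertices are representatives of the objects of $\cb$, and whose arrows $v\to w$ form a basis of $\Hom_\cu(v,w)$. We regard $Q$ as a simplicial set of dimension at most one.

For a stable $\infty$-category $\mathbf C$, let $\Rep\mathbf C$ be the homotopy category of $\Fun(Q,\mathbf C)$. Since $Q$ is obtained from its vertices by attaching edges, there is a natural long exact sequence
\begin{multline}\label{les}
\cdots\to\prod_{v\to w}\Hom(X_v,Y_w[-1])\to\Hom_{\Rep\mathbf C}(X,Y)\\
\to\prod_v\Hom(X_v,Y_v)\to\prod_{v\to w}\Hom(X_v,Y_w)\to\cdots.
\end{multline}
Every representation of $Q$ in the homotopy category of $\mathbf C$ comes from $\Rep\mathbf C$. By \eqref{les}, so does every morphism between the underlying representations of two objects of $\Rep\mathbf C$. Naturality of \eqref{les} in $Y$ also shows that a composite of two morphisms, each vanishing at all vertices, is zero.

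Let $\ct_Q\subset\Rep\mathbf T$ consist of the objects whose values form a bounded class, and let $\cs_Q$ consist of those whose values form a class bounded in $\cs$. Both are thick subcategories. We have a triangle functor $F\colon\ct_Q/\cs_Q\to\Rep\mathbf U$.

\emph{Step 1: $F$ is fully faithful.}
The space of morphisms from $X$ to $Y$ in $\ct_Q/\cs_Q$ is the filtered colimit of $\Hom(X',Y)$ over the morphisms $X'\to X$ with cone in $\cs_Q$. By \eqref{les} and the five lemma, it suffices to show that
\[\varinjlim_{X'\to X}\prod_j\Hom_\ct(X'_{v_j},Y_{w_j})\to\prod_j\Hom_\cu(X_{v_j},Y_{w_j})\]
is bijective for all $X,Y\in\ct_Q$ and every family $(v_j,w_j)$ of pairs of vertices. Let $\sigma$ be a shrinking. By (S2), the approximations $X_v\to S_{X_v}$ are the components of a morphism from $X$ to an object of $\cs_Q$. Its cocone is a morphism $X'\to X$ in our system, with components $s_{X_v}$. Thus Lemma~\ref{uniform}(i), applied to the values of $X$ and $Y$, gives surjectivity. Lemma~\ref{uniform}(ii), applied to the values of any $X'$ and of $Y$, gives injectivity.

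\emph{Step 2: the tautological representation is a direct summand of an object in the image of $F$.}
Let $D\in\Rep\mathbf U$ have $D_v=v$, with each arrow acting as the morphism which it names. Choose $G,n$ with $\cb\subset\langle G\rangle_n$.

For $X\in\Rep\mathbf U$ and $H\in\ct$, consider the representation $v\mapsto\Hom_\cu(H,X_v)\otimes_kH$. Its values are finite powers of $H$ and its arrows act by scalar matrices, so it comes from an object of $\ct_Q$. Evaluation gives a morphism from the image of this object to $X$. Let $c_HX$ be its cone. At each vertex, $X\to c_HX$ is killed by $\Hom_\cu(H,-)$.

Put $D'=c_G^nD$. By the ghost lemma, $D\to D'$ vanishes at all vertices. The values of $D'$ lie in $\langle H\rangle_{2n}\subset\cu$ for $H=G\oplus G[1]$, so $D'\to D''=c_H^{2n}D'$ also vanishes at all vertices. Hence $D\to D''$ is zero, and $D$ is a direct summand of its cocone. By Step 1 and the octahedral axiom, this cocone lies in the essential image of $F$.

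\emph{Step 3: $\ct_Q/\cs_Q$ is idempotent complete.}
By (K), it suffices to see that the vertexwise t-structure on $\Rep\mathbf S$ restricts to a bounded t-structure on $\cs_Q$. This is clear if $Q$ is finite. Suppose that the heart is a length category. Then a class is bounded in $\cs$ if and only if the cohomologies of its members vanish outside a fixed finite interval, have composition factors in a fixed finite set, and have uniformly bounded Loewy length. Indeed, these conditions hold for $\langle S\rangle_n$ by the long exact cohomology sequence, and the converse follows by filtering by truncations and then by socle series. The conditions are preserved by truncation, which proves the assertion.

The three steps give $D\simeq F(L)$ for some $L\in\ct_Q$. The isomorphisms $v\simeq L_v$ carry a basis of each $\Hom_\cu(v,w)$ to integral morphisms. So the values of $L$ form a bounded lift of $\cb$.
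\end{proof}

Theorem~\ref{main1} follows from Lemmas~\ref{lift}, \ref{cot}, \ref{tstr} and Proposition~\ref{global}(b). Corollary~\ref{main3} follows from Lemma~\ref{lift}, the finite case of Lemma~\ref{tstr}, and Proposition~\ref{global}(a). \qed

\subsection{Proof of Theorem \ref{main2}}

The implications (a)$\Rightarrow$(b)$\Rightarrow$(c) are clear, and (b)$\Rightarrow$(a) is Proposition~\ref{global}(a). Assume (c). Conjugate endomorphisms have the same class in $\HH_0(\cu)$. If an idempotent $e$ of $\cu$ is the image of an endomorphism $f$ of $\ct$, then $e$ lifts to an idempotent of $k[f]$, and so it splits. Thus (c)$\Rightarrow$(d), and (c) also implies the following condition.
\begin{itemize}
\item[(c$'$)] $\cu$ is idempotent complete, and every nilpotent endomorphism of an indecomposable object of $\cu$ is conjugate to an integral one.
\end{itemize}
It remains to prove (c$'$)$\Rightarrow$(a) for algebraically closed $k$, and (d)$\Rightarrow$(c$'$) if moreover $k$ has characteristic zero. So we assume from now on that $\cu$ is idempotent complete. We first construct an obstruction, following the idea of Thomason's classification of dense subcategories \cite{Thomason}. No enhancement is used.

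Fix $n\ge1$. A \emph{tuple} $(M;x)$ is an object $M$ together with $x_1,\dots,x_n\in\End_\cu(M)$. Morphisms of tuples are morphisms of $\cu$ commuting with the $x_j$. A short sequence of tuples is \emph{exact} if it is split exact in $\cu$. A tuple is \emph{liftable} if it is isomorphic to a tuple in which all $x_j$ are integral.

\begin{lemma}\label{tuples}
\begin{itemize}
\item[(a)] Liftable tuples are closed under extensions.
\item[(b)] If $X$ and $X\oplus Y$ are liftable, then so is $Y$.
\item[(c)] Every tuple is a direct summand of a liftable tuple.
\end{itemize}
\end{lemma}

\begin{proof}
(a) An extension of $(M'';x'')$ by $(M';x')$ is given on $M'\oplus M''$ by matrices $\left(\begin{smallmatrix}x'_j&y_j\\0&x''_j\end{smallmatrix}\right)$. We may assume that the $x'_j$ and $x''_j$ are integral. Shrinking $M''$ makes the $y_j$ integral, and the $x''_j$ stay integral by (S2).

For (b) and (c), consider a morphism $d\colon P_1\to P_0$ of liftable tuples. We may assume that their endomorphisms $x_j$ are given in $\ct$. After shrinking $P_1$ we may assume that $d$ is given in $\ct$. After shrinking it once more, $dx_j=x_jd$ holds in $\ct$. Take a triangle
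\[P_1\xrightarrow{d}P_0\xrightarrow{i}C\xrightarrow{p}P_1[1]\]
in $\ct$. There are $z_j\in\End_\ct(C)$ with $z_ji=ix_j$ and $pz_j=x_j[1]p$.

(b) Apply this to the inclusion $d\colon X\to X\oplus Y$. In $\cu$ the morphism $i$ is a cokernel of $d$, so $(C;z)\simeq Y$.

(c) For $X=(M;x)$, let $P(X)$ be $\End_\cu(M)\otimes_kM$, with $x_j$ acting by left multiplication on the first factor. This tuple is given by scalar matrices, so it is liftable. Evaluation $P(X)\to X$ is a morphism of tuples and a split epimorphism in $\cu$. Let $K$ be its kernel, and let $K'$ be the kernel of $P(K)\to K$. Apply the construction above to the composite $d\colon P_1=P(K)\to K\to P_0=P(X)$. Then $i$ and $p$ induce an exact sequence of tuples
\[0\to X\to(C;z)\to K'[1]\to0.\]
Choosing a splitting in $\cu$, we find endomorphisms $y_j$ of the form $C\to K'[1]\to M\to C$ such that $(C;z-y)\simeq X\oplus K'[1]$. In $\cu$, the morphism $P_0\to M$ is a split epimorphism and $K'[1]\to P_1[1]$ is a split monomorphism. Therefore $y_j=ih_jp$ for some $h_j\in\Hom_\cu(P_1[1],P_0)$.

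Put $P=P_1[1]$, and choose a shrinking such that all $h_js_P$ are integral. Complete $a_Pp$ to a triangle $C_1\xrightarrow{c}C\to S_P\to C_1[1]$ in $\ct$. Then $c$ is invertible in $\cu$. By (S2), $a_Ppz_j=a_Px_j[1]p$ factors through $a_Pp$. Hence $z_jc$ factors through $c$ in $\ct$, that is, $c^{-1}z_jc$ is integral. Since $a_Ppi=0$ and $a_Ppc=0$, we have $i=ci_1$ and $pc=s_Pp_1$ for morphisms $i_1,p_1$ of $\ct$. So $c^{-1}y_jc=i_1(h_js_P)p_1$ is integral too. Thus $X\oplus K'[1]$ is liftable.
\end{proof}

Call tuples $X$ and $Y$ equivalent if $X\oplus L\simeq Y\oplus L'$ for some liftable $L,L'$. By Lemma~\ref{tuples}(c), the equivalence classes form an abelian group $\Omega$ under direct sum. Let $\omega(X)$ be the class of $X$. By Lemma~\ref{tuples}(b),
\[\omega(X)=0\iff X\text{ is liftable}.\]
Moreover $\omega$ is additive on exact sequences $0\to X'\to X\to X''\to0$. Indeed, if $X'\oplus Y'$ and $X''\oplus Y''$ are liftable, then so is their extension $X\oplus Y'\oplus Y''$.

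We compute $\omega$ by a variant of the classical relation between Nil groups and $K_1$ of free algebras (compare \cite{Waldhausen}). Fix an object $M$. Let $A=\End_\cu(M)^{\mathrm{op}}$, with radical $J$, and let $R=A\otimes_kk\langle t_1,\dots,t_n\rangle$.

\begin{lemma}\label{delta}
There is a group homomorphism $\delta\colon R^\times\to\Omega$ with the following properties.
\begin{itemize}
\item[(a)] If $x_1,\dots,x_n\in J$, then $\delta\bigl((1-\sum_jx_jt_j)^{-1}\bigr)=\omega(M;x)$.
\item[(b)] If $y\in A$ is conjugate to an integral endomorphism, then $\delta$ vanishes on the units of $k[y]\otimes_kk\langle t_1,\dots,t_n\rangle$.
\end{itemize}
\end{lemma}

\begin{proof}
Define left $A$-linear maps $\epsilon\colon R\to A$ and $\partial_j\colon R\to R$ by $r=\epsilon(r)+\sum_jt_j\partial_jr$. Then $\partial_j(rr')=(\partial_jr)r'+\epsilon(r)\partial_jr'$. Call a left $A$-submodule $V\subset R$ \emph{admissible} if it is a finitely generated direct summand which is stable under all $\partial_j$. For example, the module $R_{\le d}$ of polynomials of degree at most $d$ is admissible. The functor $\Hom_\cu(M,-)$ identifies $\add M\subset\cu$ with the finitely generated projective left $A$-modules. So $(V;\partial)$ is a tuple and has a class $\omega(V)$. We have $\omega(R_{\le d})=0$, since the $\partial_j$ act on the basis of words by scalar matrices.

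For $\gamma\in R^\times$ put $c_j(\gamma)=(\partial_j\gamma)\gamma^{-1}$. Then
\begin{equation}\label{twist}
\partial_j(r\gamma)=\bigl(\partial_jr+\epsilon(r)c_j(\gamma)\bigr)\gamma.
\end{equation}
If $V$ is admissible and contains all $c_j(\gamma)$, then $V\gamma$ is admissible, and we set
\[\delta(\gamma)=\omega(V\gamma)-\omega(V).\]
If $V\subset V'$ are two such modules, then \eqref{twist} gives an isomorphism of tuples $V'/V\simeq V'\gamma/V\gamma$. Since $\omega$ is additive and any two choices lie in some $R_{\le d}$, the element $\delta(\gamma)$ does not depend on $V$. Given $\gamma$ and $\gamma'$, take $V=R_{\le d}$ containing all $c_j(\gamma)$, $c_j(\gamma\gamma')$ and $c_j(\gamma')\gamma^{-1}$. Then
\[\delta(\gamma\gamma')=\bigl(\omega(V\gamma\gamma')-\omega(V\gamma)\bigr)+\bigl(\omega(V\gamma)-\omega(V)\bigr)=\delta(\gamma')+\delta(\gamma).\]

(a) For $\gamma=(1-\sum_jx_jt_j)^{-1}$ we have $c_j(\gamma)=x_j$. So we may take $V=A$, and $V\gamma$ is the tuple $(M;x)$ by \eqref{twist}.

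(b) Take $V=R_{\le d}$ with $d$ large. By \eqref{twist}, the $\partial_j$ act on the basis $\{w\gamma\}$ of $V\gamma$, where $w$ runs over the words of length at most $d$, by matrices over $k[y]$. So $V\gamma$ is liftable.
\end{proof}

\begin{proof}[Proof of {\rm(c$'$)$\Rightarrow$(a)}]
Let $M$ be indecomposable in $\cu$. Since $k$ is algebraically closed, $A=k\oplus J$. Let $x_1,\dots,x_n$ span $J$, and let $\mathfrak t$ be the ideal of $k\langle t_1,\dots,t_n\rangle$ generated by the variables. The group $1+J\otimes\mathfrak t$ has a finite filtration by the normal subgroups $1+J^m\otimes\mathfrak t$, whose factors are the additive groups $(J^m/J^{m+1})\otimes\mathfrak t$. So it is generated by the elements $1+yw$, where $y\in J$ and $w$ is a non-empty word. By (c$'$) and Lemma~\ref{delta}(b), $\delta$ vanishes on this group. By Lemma~\ref{delta}(a), the tuple $(M;x)$ is liftable, and hence $M$ has a lift.

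Now apply Proposition~\ref{global}(a) to the indecomposable summands in $\cu$ of the objects of a countable set, and close the resulting lift under finite direct sums.
\end{proof}

\begin{proof}[Proof of {\rm(d)$\Rightarrow$(c$'$)}]
Take $n=1$, so that $R=A[t]$. Let $y$ be a nilpotent endomorphism of an indecomposable object $N$ of $\cu$. By (d), each of the finitely many non-zero powers $y^m$ with $m\geq1$ is a sum of integral endomorphisms and commutators. Let $M$ be the direct sum in $\ct$ of $N$ and the other objects occurring in these expressions, and extend $y$ by zero to $M$. Then $y\in J$ and $y^m\in B+[A,A]$, where $B\subset A$ is the subalgebra of integral endomorphisms. By Lemma~\ref{delta}(a),
\[\omega(N;y)=\omega(M;y)=\delta\bigl((1-yt)^{-1}\bigr)=\sum_{m\ge1}\delta\bigl(\exp(y^mt^m/m)\bigr).\]
Fix $m$, and put $\lambda(z)=\delta(\exp(zt^m))$ for nilpotent $z\in A$. It suffices to prove $\lambda(z)=0$ for $z\in J\cap(B+[A,A])$.

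The function $\lambda$ is invariant under conjugation by $A^\times$. Write $A=A_0\oplus J$, where $A_0$ is a product of matrix algebras. Let $\mathfrak n_0\subset A_0$ consist of the strictly upper triangular elements. Then $\mathfrak n=\mathfrak n_0\oplus J$ is a nilpotent algebra, and each nilpotent element of $A$ is conjugate to an element of $\mathfrak n$. Under the exponential correspondence for nilpotent Lie algebras over $\mathbb Q$, the derived subalgebra corresponds to the commutator subgroup. Applying this to $t\mathfrak n[t]$ and using the Baker--Campbell--Hausdorff formula, we see that $\lambda$ is additive on $\mathfrak n$.

We claim that $\lambda$ vanishes on $\mathfrak n\cap[A,A]=\mathfrak n_0\oplus[A,J]$. The additive group $[A,J]$ is generated by the elements $ux-xu$ with $u\in A^\times$ and $x\in J$, and $ux$ is conjugate to $xu$. The additive group $\mathfrak n_0$ is generated by scalar multiples $x$ of off-diagonal matrix units, and such an $x$ is conjugate to $2x$. The claim follows by additivity.

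Now let $z\in J$ and $b\in B$ satisfy $z-b\in[A,A]$. Let $b=b_s+b_n$ be the Jordan decomposition in $k[b]\subset B$. By the Wedderburn--Malcev theorem, $b_s$ is conjugate to an element $b_0\in A_0$. The images of $b$ and $b_n$ in $A/J$ have trace zero in each matrix factor, and hence so does $b_0$. Conjugate elements are congruent modulo $[A,A]$, so $b_s\in[A,A]$. Choose a conjugate $b'\in\mathfrak n$ of $b_n$. Then $z-b'\in\mathfrak n\cap[A,A]$, and therefore
\[\lambda(z)=\lambda(b')=\lambda(b_n)=0\]
by the claim and Lemma~\ref{delta}(b).
\end{proof}

The last assertion of Theorem~\ref{main2} follows from Lemma~\ref{lift}. This completes the proof. \qed

\end{document}
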